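# A dichotomy for high-intensity Voronoi percolation on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bühler, Dembin, Radhakrishnan and Severo proved that the thresholds $p_c$ and $p_u$ of Voronoi percolation converge to $p_c(\mathbb R^d)$ at high intensity on simply connected, one-ended manifolds of bounded geometry that contain a log-expanding path. We replace their global hypotheses by a necessary and sufficient condition for $p_c$, and we weaken their curvature hypothesis to a lower Ricci bound. Either $p_c=1$ at every intensity, or $0<p_c<1$ at every intensity and $p_c\to p_c(\mathbb R^d)$. We prove the same dichotomy for $p_u$ on a large class of manifolds, and show that it fails in general. This answers their Questions 1 and 2.

## 1. Results

Let $M$ be a connected, complete, non-compact Riemannian manifold of dimension $d\ge2$. Let $\eta_w,\eta_b$ be independent Poisson processes of white and black *nuclei*, with intensities $p\lambda\,\mathrm{vol}$ and $(1-p)\lambda\,\mathrm{vol}$, and put $\eta=\eta_w\cup\eta_b$. The union of the white Voronoi cells is
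$$W=\{y:d(y,\eta_w)\le d(y,\eta_b)\}.$$
Let $N$ be the number of unbounded components (clusters) of $W$. As in [BDRS], set
$$p_c(M,\lambda)=\sup\{p:\mathbb P(N\ge1)=0\},\qquad p_u(M,\lambda)=\sup\{p:\mathbb P(N=1)<1\}.$$
For a graph $G$, let $\omega_q$ be the set of open vertices in Bernoulli site percolation of density $q$, and define $p_c(G)$ and $p_u(G)$ in the same way.

### Previous work

Hansen and Müller [HM] proved that $p_c(\mathbb H^2,\lambda)\to1/2$ as $\lambda\to\infty$, as conjectured by Benjamini and Schramm. The best general result I know is the following (see [IM] for a recent account of the field).

**Theorem [BDRS, Theorem 1.1].** *Suppose that $M$ has bounded sectional curvature and positive injectivity radius, is simply connected and one-ended, and contains a Lipschitz path $\gamma:\mathbb R\to M$ with $d(\gamma(s),\gamma(t))\ge c\log|s-t|-C$ for some $c,C>0$. Then $p_c(M,\lambda)$ and $p_u(M,\lambda)$ tend to $p_c(\mathbb R^d)$ as $\lambda\to\infty$.*

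Assuming also superlinear growth, [BDRS, Appendix C] shows that both thresholds lie in $(0,1)$ for all $\lambda$. Question 1 of [BDRS] asks whether non-triviality of $p_c$, or of $p_u$, at a single intensity implies its convergence. Question 2 asks when $p_c$ is non-trivial.

### New results

Our only local hypothesis is that $M$ is uniformly locally Euclidean:

**(LE)** For every $\kappa>1$ there is $r>0$ such that, for each $x\in M$, there is a $\kappa$-bi-Lipschitz map $\phi:B_{\mathbb R^d}(0,r)\to M$ with $\phi(0)=x$ whose image contains $B(x,r/\kappa)$.

Condition (LE) holds if the Ricci curvature is bounded below and the injectivity radius is positive. Indeed, by Anderson and Cheeger [AC] (see also [He, Theorem 1.2]), there are then coordinates with $\kappa^{-2}\delta_{ij}\le g_{ij}\le\kappa^2\delta_{ij}$ on all balls of some fixed radius.

In the next three statements, $M$ satisfies (LE), and $G$ is any connected bounded-degree graph quasi-isometric to $M$. Such a graph always exists (Section 4).

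**Theorem 1.** *We have $p_c(M,\lambda)>0$ for all $\lambda>0$. Moreover:*

1. *If $p_c(G)=1$, then $p_c(M,\lambda)=1$ for all $\lambda>0$.*
2. *If $p_c(G)<1$, then $p_c(M,\lambda)<1$ for all $\lambda>0$, and $p_c(M,\lambda)\to p_c(\mathbb R^d)$ as $\lambda\to\infty$.*

Consider three properties of a vertex set $X$.

- **(P)** $X$ has an infinite cluster.
- **(F)** Every infinite connected vertex set meets an infinite cluster of $X$.
- **(U)** A single cluster of $X$ meets every infinite connected vertex set.

All three are increasing, and depend only on the union $I(X)$ of the infinite clusters of $X$. Property (U) is equivalent to (F) together with uniqueness of the infinite cluster.

We say that $G$ has one of these properties if $\omega_q$ has it almost surely for some $q<1$. Thus $G$ has (P) iff $p_c(G)<1$, and $G$ has (U) iff it has (F) and $p_u(G)<1$.

**Theorem 2.**

1. *If $G$ has (U), then $p_u(M,\lambda)<1$ for all $\lambda>0$, and $p_u(M,\lambda)\to p_c(\mathbb R^d)$ as $\lambda\to\infty$.*
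2. *If $G$ has (F) but not (U), then $p_u(M,\lambda)=1$ for all $\lambda>0$.*

Under the hypotheses of [BDRS, Theorem 1.1], nets of $M$ have (U); this is the bound $\overline p_u<1$ of [BDRS, Theorem 2.5]. So Theorems 1 and 2 contain their theorem, and also remove the growth assumption from their Appendix C.

**Corollary 3.**

1. *Suppose that $G$ is quasi-transitive of superlinear growth, or that for some $c,\alpha>0$ all bounded smooth open sets of large volume satisfy $\mathrm{area}(\partial\Omega)\ge c\,\mathrm{vol}(\Omega)^\alpha$. Then $G$ has (F). Hence Theorem 1(2) applies, and $p_u(M,\lambda)\to p_c(\mathbb R^d)$ if and only if $p_u(G)<1$.*
2. *If $M$ is homogeneous of superlinear growth, then both thresholds lie in $(0,1)$ for all $\lambda$, and both tend to $p_c(\mathbb R^d)$.*

For example, both thresholds converge on every regular cover of a closed manifold whose deck group is infinite, amenable and not virtually cyclic.

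Finally, the dichotomy for $p_u$ fails without (F), and the injectivity radius assumption cannot be dropped.

**Theorem 4.**

1. *For every $d\ge2$ there is a $d$-manifold with bounded curvature and positive injectivity radius such that $0<p_u(M,1)<1$, but $p_u(M,\lambda)=1$ for all large $\lambda$.*
2. *For every large $d$ there is a complete $d$-manifold of bounded curvature with $p_c(M,\lambda)=1/2\ne p_c(\mathbb R^d)$ for all $\lambda$.*

The main new tool is a domination theorem for all bounded-degree graphs (Theorem 7). It controls large Voronoi cells with no assumption on growth or cutsets. At high intensity we adapt the local comparison and fine-graining of [BDRS], but in the supercritical case we fine-grain only inside one chart. The global argument then runs on a single fixed graph, as in [HM]. Quasi-isometry invariance for the Boolean model was studied in [CMM].

## 2. Preliminaries

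Write $X\succeq Y$ for stochastic domination. Voronoi cells are closed, locally finite and star-shaped about their nuclei, so white clusters are path-connected. We use the following results.

- **FKG** [LP, Theorem 20.4]. Events that are increasing in $W$ are positively correlated.
- **LSS** [LSS, Theorem 1.3]. For every $k$ and $q<1$ there is $\delta>0$ with the following property. Let $X$ be a random vertex set in a graph of degree at most $k$, in which the state of each vertex is independent of the joint state of its non-neighbours. If $\mathbb P(v\in X)\ge1-\delta$ for all $v$, then $X\succeq\omega_q$.
- **(E1)** [DRT, Theorem 1]. In $\mathbb R^d$ with $\lambda=1$ and $p<p_c(\mathbb R^d)$, a white path joins $0$ to distance $r\ge1$ with probability at most $e^{-cr}$.
- **(E2)** In $\mathbb R^d$ with $\lambda=1$ and $p>p_c(\mathbb R^d)$, put $\Lambda_L=[-L,L]^d$. With probability tending to $1$ as $L\to\infty$, only one component of $W\cap\Lambda_{2L}$ crosses $\Lambda_L\setminus\Lambda_{L/2}$.

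For $d\ge3$, (E2) is [DS, Theorem 1.2]. For $d=2$ it follows from $p_c(\mathbb R^2)=1/2$ [BR] and (E1) for black, which give a white circuit in the annulus.

**Lemma 5.** *Properties (P), (F) and (U) are quasi-isometry invariants of infinite connected bounded-degree graphs.*

*Proof.* Let $f:G\to G'$ be a quasi-isometry. There is a constant $L$ with two properties. First, neighbours are mapped within distance $L$. Second, for each infinite connected $A'\subset G'$ there is an infinite connected $A\subset G$ with $f(A)\subset B(A',L)$. To obtain $A$, apply a quasi-inverse to $A'$ and join the images of neighbours by geodesics.

Let $\omega'_{q'}$ be percolation on $G'$, and put $X=\{v:B(f(v),L)\subset\omega'_{q'}\}$. Given $q<1$, LSS gives $X\succeq\omega_q$ for $q'$ close to $1$. If $C$ is a cluster of $X$, then $B(f(C),L)$ is a connected subset of $\omega'_{q'}$. It is infinite if $C$ is, and it meets $A'$ if $C$ meets $A$. So each property passes from $X$ to $\omega'_{q'}$. ∎

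The *king graph* on $\{1,\dots,n\}^d$ joins points at $\ell^\infty$-distance $1$. The next lemma is standard, and we prove it by Timár's parity argument [T].

**Lemma 6.** *Call each vertex of this graph good or bad, where $d\ge2$. Suppose that there is no self-avoiding path of $m$ bad vertices. Then any two connected sets $A,A'$ of diameter at least $m$ are joined by a path all of whose vertices are good.*

*Proof.* Add a vertex $a$ joined to all of $A$, and a vertex $a'$ joined to all of $A'$. Triangles generate the mod 2 cycle space of the king graph. They also generate that of the enlarged graph, since $A$ and $A'$ are connected.

Suppose that the conclusion fails, and let $\Pi$ be a minimal set of bad vertices separating $a$ from $a'$. We claim that $\Pi$ is connected. Otherwise, split it into non-empty, non-adjacent parts $\Pi_1,\Pi_2$. Let $F$ be the set of edges between $\Pi_1$ and the component of $a$ in the complement of $\Pi$. Each triangle contains $0$ or $2$ edges of $F$. By minimality, for each $i$ there is a self-avoiding $a$–$a'$ path that meets $\Pi$ in just one vertex, lying in $\Pi_i$. These two paths form a closed walk that uses $F$ exactly once, which is impossible.

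So $\Pi$ is connected, and it lies in a sub-box of diameter less than $m$. The complement of this sub-box is connected and meets both $A$ and $A'$, a contradiction. ∎

## 3. Thickening a sparse percolation

On $\mathbb Z^2$, the $R$-neighbourhood of $\omega_\beta$ does not dominate $\omega_q$ for any $q>\beta$, because large empty boxes are too likely. For large $R$ it does dominate the *infinite clusters* of $\omega_q$, and this holds on every bounded-degree graph.

**Theorem 7.** *Let $\Delta\ge2$, $0<\beta<1$ and $0<\varepsilon\le1/(4\Delta)$. There is $R$ such that, on every infinite connected graph $(V,E)$ of degree at most $\Delta$, the set $D=\{v:d(v,\omega_\beta)>R\}$ has the following properties.*

1. *$V\setminus D\succeq I(\omega_{1-2\varepsilon})$.*
2. *The union of $D$ with an independent copy of $\omega_\varepsilon$ almost surely has no infinite cluster.*

*Proof.* Write $\partial A$ for the edge boundary of $A$, and $B(A,R)$ for its closed $R$-neighbourhood. Put $a=\sqrt{1-\beta}$. Mark each element of $V\times\{1,2\}$ independently with probability $a$, and realise $V\setminus\omega_\beta$ as the set of vertices with both copies marked.

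Put $b=a^{1/3}$. Choose $\delta>0$ so small that
$$b\le(\varepsilon(1-b))^\delta\qquad\text{and}\qquad nb^n\le\tfrac12\ \text{ for all }n\ge1/\delta .$$
Put $K=(1+\delta/\Delta)^R$.

A *polymer* $\gamma$ has a finite non-empty body $A_\gamma\subset V$, a shell $S_\gamma\subset A_\gamma$ and a witness $Z_\gamma\subset V\times\{1,2\}$. There are two types.

- *Type 1.* The body $A$ is connected and $|\partial A|\le\delta|A|$. The shell consists of the vertices of $A$ with a neighbour outside $A$. The witness is $A\times\{1\}$.
- *Type 2.* The body $A$ is connected by steps of length at most $2R$, and $|B(A,R)|\ge K|A|$. The shell is $A$. The witness is $B(A,R)\times\{2\}$.

Put $t_\gamma=a^{|Z_\gamma|}$. A family of polymers *occurs* if its witnesses are pairwise disjoint and entirely marked.

**Step 1: for large $R$ and every $v$,**
$$\sum_{\gamma:\,v\in A_\gamma}t_\gamma\,|A_\gamma|\,\varepsilon^{-|S_\gamma|}\le1.\tag{1}$$

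A type 1 body of size $n$ has $n\ge1/\delta$, and its term is at most
$$nb^{3n}\varepsilon^{-\delta n}\le\tfrac12\, b^n(1-b)^{\delta n}.$$
This is at most half the probability that the body is the cluster of $v$ in $\omega_b$. So type 1 contributes at most $1/2$. (This is Kesten's way of counting lattice animals.)

At most $(e\Delta^{2R+1})^n$ type 2 bodies of size $n$ contain $v$. So type 2 contributes at most $\sum_{n\ge1} n(e\Delta^{2R+1}a^K/\varepsilon)^n$. This tends to $0$ as $R\to\infty$, because $K$ grows exponentially in $R$.

**Step 2: for finite $\Lambda$, the set $D\cap\Lambda$ is covered by the bodies of an occurring family, all contained in $B(\Lambda,R)$.**

Let $O=B(\Lambda,R)\setminus\omega_\beta$. Choose $U\subset O$ maximising $\delta|U|-|\partial U|$, as in Virág's construction of isolated cores [V]. This functional is additive over components, so each component of $U$ is a type 1 body.

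Let $A\subset O\setminus U$. By maximality, $|\partial(U\cup A)|-|\partial U|\ge\delta|A|$. So at least $\delta|A|$ edges lead from $A$ to $V\setminus(U\cup A)$, and
$$|B(A,1)\setminus U|\ge(1+\delta/\Delta)|A|.$$
If $A\subset(D\cap\Lambda)\setminus U$, then $B(A,R)\subset O$, so we may iterate $R$ times to get $|B(A,R)|\ge K|A|$.

Hence the components of $(D\cap\Lambda)\setminus U$ under steps of length at most $2R$ are type 2 bodies. Their $R$-neighbourhoods are disjoint subsets of $O$. Together with the components of $U$, they form the required family.

**Step 3: decoupling.** Fix a finite collection of polymers. Let $Y$ be the union of their shells, where $S_\gamma$ is included independently with probability $t_\gamma$. For every increasing event $\mathcal A$, we claim that
$$\mathbb P\Big(\bigcup_{\gamma\in J}S_\gamma\in\mathcal A\text{ for some occurring subfamily }J\Big)\le\mathbb P(Y\in\mathcal A)\le\mathbb P(\omega_{2\varepsilon}\in\mathcal A).\tag{2}$$

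The first inequality is the splitting argument of van den Berg and Kesten [BK]. One coordinate of $V\times\{1,2\}$ at a time, replace the shared mark by independent marks, one for each polymer, while still requiring disjoint witnesses. A family uses this coordinate at most once. So, given all other coordinates, the event is certain, or is impossible, or says that at least one of a specified set of these marks is present. The replacement cannot lower its probability. At the end the polymers are marked independently, and we drop the disjointness requirement.

For the second inequality we trade each shell for a sprinkling, in the spirit of [DGRSY]. Let $S=\{v_1,\dots,v_j\}$ be a shell of weight $t$, and put $S_i=\{v_1,\dots,v_i\}$. Let $Y'$ contain each vertex of $S$ independently with probability $s=t\varepsilon^{1-j}$; by (1), $s\le\varepsilon$. For bounded increasing $f$, restricting to the event $\{v_i\in Y',\ S_{i-1}\subset\omega_\varepsilon\}$ gives
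$$\mathbb E\big[f(\omega_\varepsilon\cup(Y'\cap S_i))-f(\omega_\varepsilon\cup(Y'\cap S_{i-1}))\big]\ge s\varepsilon^{i-1}\,\mathbb E\big[f(\omega_\varepsilon\cup S_i)-f(\omega_\varepsilon\cup S_{i-1})\big].$$
Sum over $i$ and use $s\varepsilon^{i-1}\ge t$. This shows that adding $Y'$ to $\omega_\varepsilon$ dominates adding all of $S$ with probability $t$.

Now take $\omega_\varepsilon$ independent of $Y$, and make this replacement in $\omega_\varepsilon\cup Y$ for each polymer in turn. The result is a product measure. By (1), its density at $v$ is at most
$$\varepsilon+\sum_{\gamma:\,v\in S_\gamma}t_\gamma\varepsilon^{1-|S_\gamma|}\le2\varepsilon .$$
This proves (2).

**Step 4: proof of part 1.** The map $H(X)=V\setminus I(V\setminus X)$ is increasing, and $A_\gamma\subset H(S_\gamma)$ for both types. So Steps 2 and 3 give $D\cap\Lambda\preceq H(\omega_{2\varepsilon})\cap\Lambda$ for every finite $\Lambda$. Hence $D\preceq H(\omega_{2\varepsilon})$. Take complements.

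**Step 5: proof of part 2.** Add each vertex as a polymer of a third type, with weight $\varepsilon$, occurring when it lies in $\omega_\varepsilon$. Shells are non-empty, so (1) gives $\sum_{\gamma:v\in A_\gamma}t_\gamma|A_\gamma|\le2\varepsilon$, where the sum is over all three types.

A *chain* from $o$ is a finite sequence of distinct polymers in which the first body contains $o$ and each later body contains a neighbour of the previous body. A chain occurs with probability at most the product of its weights. The sum of these products over all chains is at most $\sum_m\Delta^{m-1}(2\varepsilon)^m<\infty$. So almost surely only finitely many chains from $o$ occur.

By Step 2, a finite path from $o$ in $D\cup\omega_\varepsilon$ is covered by an occurring family. Taking successive last exits from its bodies yields an occurring chain that covers the endpoint of the path. So the cluster of $o$ is finite. ∎

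## 4. Fixed intensity

Assume (LE), and put $T=20\sqrt d$. Rescaling the metric only rescales $\lambda$, so we may assume that (LE) holds with $\kappa=1.01$ and $r=10T$.

Let $V\subset M$ be a maximal set with mutual distances at least $1$, and join points at distance at most $3$. The charts show that this *net* has bounded degree. It is connected and quasi-isometric to $M$, so by Lemma 5 we may take it to be $G$.

Partition $M$ into Borel tiles with $B(v,1/2)\subset Q_v\subset B(v,1)$. Their volumes are bounded above and below. For $K\subset M$, put $[K]=\{v:B(v,1)\cap K\neq\emptyset\}$. This set is connected if $K$ is connected, and infinite if $K$ is unbounded. Define
$$X^+=[W],\qquad X^-=\{v:B(v,2)\subset W\}.$$
For each cluster $C$ of $X^-$, the set $\bigcup_{v\in C}B(v,2)$ lies in one white cluster.

**Proposition 8.** *Fix $\lambda>0$.*

1. *For every $p<1$ there is $q<1$ with $X^+\preceq\omega_q$.*
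2. *For every $q<1$, we have $X^-\succeq I(\omega_q)$ for all $p$ close enough to $1$.*
3. *For all small enough $p$, the set $X^+$ almost surely has no infinite cluster.*

*Proof.* (1) Let $Z$ be the set of $v$ whose tile contains a black nucleus and no white one. Then $Z\succeq\omega_\beta$ for some $\beta>0$. If all net points within distance $5$ of $v$ lie in $Z$, then $v\notin X^+$. For small $\varepsilon$, LSS applied to the complement shows that $\{w\in V:d(w,\omega_\varepsilon)\le5\}\preceq\omega_\beta$. Hence $V\setminus X^+\succeq\omega_\varepsilon$.

(2) For $p\ge1/2$, the set $\xi$ of $v$ whose tile contains a white nucleus dominates $\omega_\beta$, with $\beta>0$ independent of $p$. By Theorem 7 there is $R$ with $B_G(\xi,R)\succeq I(\omega_{\sqrt q})$.

The set $Y=\{v:d(v,\eta_b)>3R+5\}$ is independent of $\xi$. By LSS it dominates $\omega_{\sqrt q}$ for $p$ close to $1$. Each $v\in B_G(\xi,R)$ is within distance $3R+1$ of $\eta_w$. Therefore, with $\omega'$ independent of $\omega$,
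$$X^-\supset B_G(\xi,R)\cap Y\succeq I(\omega_{\sqrt q})\cap\omega'_{\sqrt q}\supset I(\omega_{\sqrt q}\cap\omega'_{\sqrt q}).$$

(3) For $p\le1/2$, define $\xi\succeq\omega_\beta$ using black nuclei instead. Take $R$ from Theorem 7 with $\varepsilon=1/(4\Delta)$, where $\Delta$ bounds the degree. Then
$$X^+\subset\big(V\setminus B_G(\xi,R)\big)\cup\{v:d(v,\eta_w)\le3R+3\}.$$
The last set is independent of $\xi$, and by LSS it is dominated by $\omega_\varepsilon$ for small $p$. Apply Theorem 7(2). ∎

**Proof of Theorems 1 and 2, apart from the limits.** Proposition 8(3) gives $p_c(M,\lambda)>0$. Parts (1) and (2) show that $p_c(M,\lambda)<1$ if and only if $p_c(G)<1$.

Suppose that $G$ has (U). For all $p$ near $1$, almost surely one infinite cluster $C$ of $X^-$ meets $[K]$ for every unbounded white cluster $K$. Each such $K$ then contains $C$, so $N=1$.

Suppose that $G$ has (F) and that $p_u(M,\lambda)<1$ for some $\lambda$. Choose $p<1$ so large that almost surely $X^-$ has (F) and there is a unique unbounded white cluster $K$. Then $[K]$ is a connected subset of $X^+$ containing $I(X^-)$, so $X^+$ has (U). By Proposition 8(1), $G$ has (U). This proves Theorem 2(2). ∎

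## 5. High intensity

### Local events

Call a point $y$ *$r$-long* if a white path joins it to a point at distance $r$ from $y$. Define the following events.

- $\mathsf{Dense}(x,r)$: every $y\in B(x,Tr)$ has $d(y,\eta)<r/20$.
- $\mathsf{Sub}(x,r)$: $\mathsf{Dense}(x,r)$ holds, and $B(x,5r)$ contains no $r$-long point.
- $\mathsf{Sup}(x,r)$: $\mathsf{Dense}(x,r)$ holds, $B(x,r)$ contains an $r$-long point, and any two $r$-long points of $B(x,5r)$ are joined by a white path in $B(x,Tr)$.

These events are determined by the nuclei in $B(x,2Tr)$. The definitions give the following at once.

**Gluing.** If $\mathsf{Sup}(x_i,r)$ holds along a sequence with $d(x_i,x_{i+1})\le4r$, then all $r$-long points of $\bigcup_iB(x_i,5r)$ are joined by white paths in $\bigcup_iB(x_i,Tr)$.

In $\mathbb R^m$, $m\ge2$, with intensity $\mu$, we use versions with some slack. Both require every point of $B(0,2T)$ to be within $1/40$ of a nucleus. In addition:

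- $\mathsf{Sub}^*$ requires that $B(0,6)$ contain no $\frac12$-long point.
- $\mathsf{Sup}^*$ requires that $B(0,\frac12)$ contain a $2$-long point, and that any two $\frac12$-long points of $B(0,6)$ be joined by a white path in $B(0,7)$.

**Lemma 9.** *As $\mu\to\infty$, $\mathbb P(\mathsf{Sub}^*)\to1$ if $0<p<p_c(\mathbb R^m)$, and $\mathbb P(\mathsf{Sup}^*)\to1$ if $p>p_c(\mathbb R^m)$.*

*Proof.* The density requirement holds with probability tending to $1$.

In the first case, cover $B(0,6)$ by $O(\mu)$ balls of radius $\mu^{-1/m}$. Each is entirely white with a fixed positive probability. By FKG and (E1), each contains a $\frac12$-long point with probability at most $Ce^{-c\mu^{1/m}}$. Take a union bound.

In the second case, put $L=1/(10\sqrt m)$ and consider the finitely many sites $z\in\frac L{10}\mathbb Z^m\cap B(0,6.5)$. By scaling, with probability tending to $1$, the event in (E2) holds around every such $z$, and every $z+\Lambda_{L/10}$ meets an unbounded white cluster.

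An unbounded white path from $z+\Lambda_{L/10}$, stopped on leaving $z+\Lambda_{3L/2}$, lies in the crossing component of $z$ and in those of its lattice neighbours. So all the crossing components are joined within $B(0,7)$. Every $\frac12$-long point of $B(0,6)$ belongs to one of them. ∎

The next lemma is a version of [BDRS, Proposition 3.2] that needs no curvature bound.

**Lemma 10.** *Consider Voronoi percolation with parameters $(\lambda_n,p_n)$ on complete manifolds $M_n$, where $p_n\to p$. Let $\pi_n$ be a continuous map from a Borel set $\Omega_n\supset B(x_n,2T)$ onto $\Omega=B_{\mathbb R^m}(0,3T)$, with $\pi_n(x_n)=0$. Suppose that*
$$\sup_{y,z\in\Omega_n}\big|d(y,z)-|\pi_ny-\pi_nz|\big|\to0,$$
*and that $(\pi_n)_*(\lambda_n\mathrm{vol})\to\mu\,\mathrm{Leb}|_\Omega$ in total variation. Then*
$$\liminf_n\mathbb P(\mathsf{Sub}(x_n,1))\ge\mathbb P(\mathsf{Sub}^*),\qquad\liminf_n\mathbb P(\mathsf{Sup}(x_n,1))\ge\mathbb P(\mathsf{Sup}^*).$$

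*Proof.* Couple the projected coloured processes with a Euclidean process $\zeta$ so that they agree on $\Omega$ with probability tending to $1$. By Fatou's lemma, it suffices to show that, for almost every $\zeta$ in a starred event and all large $n$, agreement implies the corresponding event in $M_n$. We identify corresponding nuclei.

For large $n$, the event $\mathsf{Dense}(x_n,1)$ holds. By star-shapedness, in both spaces the cell of each nucleus in $B(0,9)$ lies within $1/20$ of that nucleus.

We claim that, for large $n$, the cells of two such nuclei $u,v$ meet in $M_n$ if and only if they meet in $\mathbb R^m$. In either space, consider the function
$$y\mapsto\max\{d(y,u),d(y,v)\}-d(y,\text{other nuclei}),$$
called $h$ in $\mathbb R^m$ and $h_n$ in $M_n$. It is non-positive at any common point of the two cells. Conversely, suppose that it is non-positive at $y$. Move from $y$ along a minimising geodesic towards the farther of $u,v$, until the two are equidistant. The point reached lies in both cells.

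By density, nuclei outside $\Omega$ or $\Omega_n$ do not affect these functions over $\overline B(0,10)$. So $h_n-h\circ\pi_n\to0$ uniformly there. Almost surely, Euclidean cells that meet share a facet, and then $h<0$ somewhere in $B(0,10)$. If they do not meet, $h$ has a positive minimum on $\overline B(0,10)$. There are finitely many pairs, so the claim follows.

Thus chains of white cells with nuclei in $B(0,9)$ transfer in both directions. A $1$-long point of $B(x_n,5)$ lies in a white cell whose nucleus is a $\frac12$-long point of $B(0,6)$ in $\mathbb R^m$. This is impossible under $\mathsf{Sub}^*$. Under $\mathsf{Sup}^*$, it shows that any two $1$-long points of $B(x_n,5)$ are joined in $B(x_n,8)$. Finally, the nucleus of a white cell containing a $2$-long point of $B(0,\frac12)$ is a $1$-long point of $B(x_n,1)$. ∎

Return to $M$. Let $\lambda_n\to\infty$, $p_n\to p$ and $\delta>0$. Choose $\mu$ large by Lemma 9, and put $r_n=(\mu/\lambda_n)^{1/d}$. By (LE), Lemma 10 applies to $(M,d/r_n)$ with any base points $x_n$, taking for $\pi_n$ the inverses of rescaled charts. Hence, for all large $n$,
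$$\begin{aligned}\inf_x\mathbb P(\mathsf{Sub}(x,r_n))&\ge1-\delta&&\text{if }0<p<p_c(\mathbb R^d),\\ \inf_x\mathbb P(\mathsf{Sup}(x,r_n))&\ge1-\delta&&\text{if }p>p_c(\mathbb R^d).\end{aligned}\tag{3}$$

### The lower bound

Let $p_n=p\in(0,p_c(\mathbb R^d))$, and form a net at scale $r_n$. Its degree is bounded in terms of $d$ alone, and so is the degree of the dependency graph of the events $\mathsf{Sub}(v,r_n)$. By (3) and LSS, with $\delta=\delta(d)$ small, the vertices at which this event fails do not percolate for large $n$. An unbounded white cluster would give an infinite connected set of such vertices. Hence
$$\liminf_{\lambda\to\infty}p_u(M,\lambda)\ge\liminf_{\lambda\to\infty}p_c(M,\lambda)\ge p_c(\mathbb R^d).$$

### The upper bound

**Proposition 11.** *If $\lambda_n\to\infty$ and $p_n\to p>p_c(\mathbb R^d)$, then $\inf_x\mathbb P(\mathsf{Sup}(x,1))\to1$.*

*Proof.* Let $\phi$ be a $1.01$-bi-Lipschitz chart at $x$ of radius $10T$. Put $a=r_n/\sqrt d$, and give $\Lambda=a\mathbb Z^d\cap[-7,7]^d$ the king adjacency. Call $z\in\Lambda$ good if $\mathsf{Sup}(\phi(z),r_n)$ holds.

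The range of dependence, in lattice units, depends only on $d$. So by (3) and LSS, the good sites dominate percolation of density $1-3^{-d}/2$. Put $m=\lfloor1/(10r_n)\rfloor$. A self-avoiding path of $m$ bad sites exists with probability at most $|\Lambda|2^{-m}$, which tends to $0$. Also, $\mathbb P(\mathsf{Dense}(x,1))\to1$ uniformly in $x$. Assume that there is no such path and that $\mathsf{Dense}(x,1)$ holds.

For a path $\alpha\subset B(x,6)$ of diameter at least $1/2$, let $A(\alpha)$ be the set of $z$ whose cube $z+[-a/2,a/2]^d$ meets $\phi^{-1}(\alpha)$. This set is connected, and it has diameter at least $m$ for large $n$. For each $z\in A(\alpha)$, the ball $B(\phi(z),r_n)$ meets $\alpha$. By Lemma 6, any two sets $A(\alpha),A(\alpha')$ are joined by a good path.

First take $\alpha,\alpha'$ to be white paths witnessing that two points of $B(x,5)$ are $1$-long, each stopped on reaching distance $1$. All their points are $r_n$-long. Gluing along the good path joins $\alpha$ to $\alpha'$ inside $B(x,T)$.

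Next take $\alpha,\alpha'$ to be the segments $[0,\frac12]$ and $[4,5]$ of a unit-speed minimising geodesic from $x$. Gluing gives a white path from the $2r_n$-neighbourhood of the first to that of the second. Its starting point is a $1$-long point of $B(x,1)$. ∎

**Proof of the limits in Theorems 1 and 2.** Let $\lambda_n\to\infty$ and $p_n\to p>p_c(\mathbb R^d)$. Put $X=\{v\in V:\mathsf{Sup}(v,1)\text{ holds}\}$. By Proposition 11 and LSS, $X$ dominates any given $\omega_q$, $q<1$, once $n$ is large.

If $G$ has (P), then $X$ almost surely has an infinite cluster $C$. By gluing, the $1$-long points of $\bigcup_{v\in C}B(v,5)$ lie in one unbounded white cluster $K_C$. So $N\ge1$.

If $G$ has (U), we can choose $C$ to meet $[K]$ for every unbounded white cluster $K$. Every point of $K$ is $1$-long, so $K=K_C$. Thus $N=1$ almost surely.

If the relevant threshold had limit superior greater than $p_c(\mathbb R^d)$, its definition and compactness would give a sequence $(\lambda_n,p_n)$ contradicting these conclusions. ∎

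## 6. Proof of Corollary 3

(1) The isoperimetric assumption passes to the net. Given a finite $A\subset V$, take a smooth function with bounded gradient that equals $1$ on $\bigcup_{v\in A}Q_v$ and vanishes outside the $2$-neighbourhood of that set. The integral of the norm of its gradient is at most $C|\partial A|$. So the co-area formula gives $|\partial A|\ge c'|A|^\alpha$.

In both cases, bond percolation on the relevant graph satisfies $\inf_v\mathbb P(v\leftrightarrow\infty)>0$ at some parameter below $1$. For quasi-transitive graphs of superlinear growth this is [DGRSY]. Under the isoperimetric inequality it follows from [HST, Theorem 1.1]; that paper also gives the history of the unweighted case. By the converse Peierls theorem of [EST], such uniform percolation implies that each vertex is separated from infinity by at most $C^n$ minimal edge cutsets of size $n$.

Call a cutset *blocked* if each of its edges has an endpoint outside $\omega_q$. A cutset of size $n$ contains a matching of size at least $n/(2\Delta)$. So, for $q\ge1/2$, it is blocked with probability at most $(2(1-q))^{n/(2\Delta)}$. For $q$ near $1$, almost surely each vertex therefore has only finitely many blocked minimal cutsets.

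Suppose that an infinite connected set containing $o$ avoids $I(\omega_q)$. Take a large finite connected subset of it containing $o$, and add the open clusters that meet this subset. The resulting set is finite and connected. The edges from it to the infinite components of its complement form a blocked minimal cutset. These cutsets enclose arbitrarily large sets, a contradiction. So (F) holds.

(2) Write $M=\mathsf G/K$, with $\mathsf G$ a connected Lie group and $K$ compact. Let $L\supset K$ be a maximal compact subgroup, and give $M'=\mathsf G/L$ an invariant metric. The equivariant projection $M\to M'$ has compact fibres and is a quasi-isometry.

By the Cartan–Iwasawa–Malcev theorem, $M'$ is diffeomorphic to some $\mathbb R^n$, and superlinear growth forces $n\ge2$. By homogeneity, $M'$ has bounded geometry and contains a bi-infinite minimising geodesic. So its nets have (U) by [BDRS, Theorem 2.5]. Apply Theorems 1 and 2 with $G$ a net of $M'$. ∎

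## 7. Proof of Theorem 4

### Part 1: uniqueness can be lost at high intensity

For $p$ near $1$, a tube is cut mainly by single black cells. At $\lambda=1$ this happens at comparable rates in thin and thick tubes. At large $\lambda$ it is far rarer in thick ones. The construction exploits this difference.

**Construction.** We choose constants $\rho\ge2$ and $s$, and then an integer $A$. A *tube* of radius $a$ and length $\ell$ is $aS^{d-1}\times[0,\ell]$. It is *thin* if $a=1$ and *thick* if $a=\rho$.

For $1\le k\le n$, the *hub* $H_{k,n}$ of level $n$ is the king graph on $\{1,\dots,100^n\}^2$. Add the following *links*, both indexed by $(k,n)$:

- $2^n$ thick tubes of length $10\rho Akn$ from $H_{k,n}$ to $H_{k,n+1}$;
- if $k\ge2$, also $2^n$ thin tubes of length $10kn$ from $H_{k,n}$ to $H_{1,n}$.

In a hub of level $n$, the tubes are attached at vertices (*ports*) of the bottom row, at mutual distance at least $10^n$.

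Replace each hub vertex by a *block*. This is a compact connected manifold of volume at least $s$, with one boundary sphere for each incident edge or tube. Near each boundary sphere the block is a tube of length $10\rho$ and of the matching radius, which is $1$ for hub edges. Use finitely many isometry types of block, and glue along the boundary spheres.

The resulting manifold $M$ has bounded curvature and positive injectivity radius, with bounds independent of $A$. *Chain $k$* consists of the hubs $H_{k,n}$, $n\ge k$, and the thick tubes between them.

Put $t=1-p$ and $\sigma=\mathrm{vol}(S^{d-1})$. Throughout, $\lambda\ge1$ and $\lambda t$ is small. Constants $c,C$ do not depend on $A,\lambda,t,k,n$.

**Step 1: counting cells.** Let $X$ have diameter at most a constant $D$, and let $N_X$ be the number of cells meeting $X$. Fix $x\in X$ and put $r=d(x,\eta)$. The nuclei of these cells lie in $\overline B(x,r+2D)$. By bounded geometry, this ball has volume at most $C(1+\mathrm{vol}B(x,r))$.

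The variable $\lambda\,\mathrm{vol}B(x,r)$ is exponential with mean $1$. Given $r$, the nuclei other than the nearest one form a Poisson process outside $B(x,r)$. Hence
$$\mathbb EN_X^2\le C\lambda^2,\qquad\mathbb P(X\not\subset W)\le t\,\mathbb EN_X\le C\lambda t.\tag{4}$$

**Step 2: tubes.** A tube is *crossed* if it contains a white path between its ends. A tube of index $(k,n)$ is *open* if it is crossed and, at both ends, the column of $n+2$ blocks starting at its port is entirely white. By (4) and FKG,
$$\mathbb P(\text{thin tube open})\ge e^{-C_1\lambda tkn},\qquad\mathbb P(\text{thick tube open})\ge e^{-CA\lambda tkn}.\tag{5}$$

For upper bounds, cut a tube of radius $a$ into segments of length $10a$. Suppose that a segment contains exactly one nucleus, which is black and lies in the central tenth. Then the middle sphere of the segment misses $W$, since $(\pi+\frac12)a<5a$. These events are independent, and each has probability at least $\sigma te^{-10\sigma\lambda a^d}$. With $\theta=\sigma e^{-10\sigma\lambda}$, we get
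$$\mathbb P(\text{thin tube crossed})\le e^{-\theta tkn},\qquad \mathbb P(\text{thick tube crossed})\le e^{-c_1Atkn}\ \text{ if }\lambda=1.\tag{6}$$

We also need a better lower bound for thick tubes. For each *window* $X=\rho S^{d-1}\times[j\rho,(j+2)\rho]$, with $j$ an integer, let $E_X$ be the increasing event that $\operatorname{diam}(X\setminus W)\le\rho/10$.

If $E_X$ fails, then either two black cells meet $X$, or one black cell meets $X$ and some point of $X$ is farther than $\rho/20$ from $\eta$. By a covering argument, such a point exists with probability at most $C_de^{-c_d\lambda\rho^d}$, where $C_d,c_d$ depend only on $d$. Choose $\rho$ with $c_d\rho^d\ge40\sigma$. Colours are independent of the tessellation, so (4) and Cauchy–Schwarz give
$$\mathbb P(E_X^c)\le C\lambda t\,(\lambda t+e^{-20\sigma\lambda}).$$

Suppose that all the events $E_X$ hold and that the two end windows are white. Two non-white points of the tube within distance $\rho$ of each other share a window, so they are within distance $\rho/10$. The non-white part is therefore covered by disjoint closed embedded balls of radius $\rho/10$ in the interior of the tube. As $d\ge2$, the tube is crossed. By FKG, if $\lambda t\le e^{-20\sigma\lambda}$, then
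$$\mathbb P(\text{thick tube open})\ge\exp\big(-C\lambda tn-CAtkn\,\lambda e^{-20\sigma\lambda}\big).\tag{7}$$

**Step 3: links.** Call a link of level $n$ *strong* if each of its tubes is open with probability at least $e^{-n/2}$. We claim that almost surely all but finitely many strong links contain an open tube.

Add to openness the requirement that every point of the tube and of its two columns be within $n^2$ of $\eta$. Balls of radius $r\ge1$ have volume at least $cr$, so this lowers the probability by at most $CAn^2e^{-cn^2}$. The new event depends only on the $n^2$-neighbourhood of the tube and its columns.

For large $n$, the spacing of the ports makes these neighbourhoods disjoint for different tubes of a link. So a strong link has no open tube with probability at most $\exp(-2^{n-1}e^{-n/2})$. This is summable over all links, and the claim follows from Borel–Cantelli.

**Step 4: hubs.** Let $D$ bound the diameters of the blocks. Call a block good if it contains a white nucleus and no black nucleus lies within distance $D$ of it. Good blocks are entirely white.

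Choose $s$ with $e^{-s/2}\le10^{-6}$. The first condition then fails independently for different blocks, with probability at most $10^{-6}$. The second depends only on $\eta_b$, and LSS applies to it when $\lambda t$ is small. So the bad blocks are dominated by percolation of density $2\cdot10^{-6}$.

A hub of level $n$ therefore contains a self-avoiding path of $n$ bad blocks with probability at most $10^{4n}8^n(2\cdot10^{-6})^n=0.16^n$. Call a white path in such a hub *large* if the blocks it visits have graph diameter at least $n$. By Borel–Cantelli and Lemma 6, almost surely in all but finitely many hubs, all large paths belong to one white cluster.

The columns of an open tube contain large paths. So if all thick links of chain $k$ are strong, then almost surely there is an unbounded white cluster $K_k$ containing every large path of $H_{k,n}$ for all large $n$.

**Step 5: uniqueness at $\lambda=1$.** Choose $A\ge4C_1/c_1$, and let $t$ be small. By (5), the thick links of chain $1$ are strong, so $K_1$ exists.

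If $C_1tk\le1/2$, the thin links $(k,n)$ are strong by (5). Otherwise, by (6), each thick tube of index $(k,n)$ is crossed with probability at most $e^{-2n}$, and $\sum_nn2^ne^{-2n}<\infty$. So almost surely, for all large $n$ and all $2\le k\le n$, if a thick tube $(k,n)$ is crossed then some thin tube $(k,n)$ is open.

Let $K$ be an unbounded white cluster, and fix a point of it. For large $n$, follow a path in $K$ from that point until it first reaches a hub of level $n+1$. It does so by crossing a thick tube of some index $(k,n)$. Before that, it ran between two distinct ports of $H_{k,n}$, so $K$ contains a large path of this hub. Either $k=1$, or an open thin tube joins this path to a large path of $H_{1,n}$. In both cases $K=K_1$.

Thus $p_u(M,1)<1$, and $p_u(M,1)>0$ by Theorem 1.

**Step 6: non-uniqueness at large $\lambda$.** Fix a large $\lambda$, then any small enough $t>0$, and put $k=\lceil2/(\theta t)\rceil$. Then $k\ge2$ and $tk\le3/\theta$. For chains $1$ and $k$, the exponent in (7) has absolute value at most
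$$n\big(C\lambda t+CA\lambda e^{-10\sigma\lambda}\big)\le n/2.$$
So $K_1$ and $K_k$ both exist almost surely.

By (6), some thin tube attached to chain $k$ is crossed with probability at most $\sum_{n\ge2}2^ne^{-2n}<1$. These tubes are the only connections between chain $k$ and the rest of $M$. So $K_1\neq K_k$ with positive probability. This holds for all small $t>0$, and therefore $p_u(M,\lambda)=1$. ∎

### Part 2: collapsing

Let $f(x)=1+|x|^2$, and give $M=\mathbb R^2\times(\mathbb R/\mathbb Z)^{d-2}$ the metric
$$f^2\,dx^2+f^{-4/(d-2)}\,dy^2 .$$
This metric is complete, and its volume form is $dx\,dy$. Since $f\ge1$ and $\log f$ has bounded first and second derivatives, the warped product formulas show that its curvature is bounded.

Fix $\lambda>0$ and $p\in(0,1)$ with $p\neq1/2$. Take a large $\ell$, and for $z\in\ell\mathbb Z^2$ put $r_z=\ell f(z)$. As $z\to\infty$, the fibres shrink, and $f/f(z)\to1$ uniformly within bounded Euclidean distance of $z$. So Lemma 10 applies to $(M,d/r_z)$ at $(z,0)$, with $m=2$, $\mu=\lambda\ell^2$ and $\pi(x,y)=(x-z)/\ell$.

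Call $z$ good if $\mathsf{Sub}((z,0),r_z)$ holds (when $p<1/2$), or if $\mathsf{Sup}((z,0),r_z)$ holds (when $p>1/2$). Given $\delta>0$, Lemmas 9 and 10 let us choose $\ell$ so that, for all but finitely many $z$, this event has probability at least $1-\delta$ and depends only on the nuclei above $B(z,3T\ell)$. Declare the exceptional sites good. By LSS, the good sites then percolate, and the bad sites do not percolate even in the king graph.

If $p<1/2$, an unbounded white cluster would produce an infinite king-connected set of bad sites. So there is none.

If $p>1/2$, consider neighbouring good sites $z,z'$ far from the origin, with $r_z\ge r_{z'}$. An $r_z$-long point of $B((z,0),r_z)$ is also an $r_{z'}$-long point of $B((z',0),5r_{z'})$. So the white clusters of neighbouring good sites coincide, and an infinite good path gives an unbounded white cluster.

Hence $p_c(M,\lambda)=1/2$ for every $\lambda$. On the other hand, $p_c(\mathbb R^d)\to0$ as $d\to\infty$ [BBQ]. ∎
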